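\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.74,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bX}{\mathbf X}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\cu}{\mathcal U}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

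\begin{document}

\title[Elliptic equations with multiplicative white noise]{Elliptic equations with nonlinear multiplicative white noise in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the renormalized Dirichlet problem $-\Delta u=\si(u)\xi$ on a smooth bounded domain in dimension $2$ or $3$, where $\xi$ is a white noise and $\si$ is bounded together with its derivatives. No cutoff, mass term or smallness condition is imposed. A pathwise change of unknown reduces the problem to a classical quasilinear equation, and this yields a solution for every lifted noise. We then obtain an almost sure bound on all the solutions. When the zeros of $\si$ are isolated, we deduce that the number of solutions is almost surely finite and odd, that the whole solution set of the mollified problem converges, and that the finite-dimensional laws of any solution are absolutely continuous away from the zeros of $\si$. The number of solutions can be an unbounded random variable, however small $\si$ is.
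\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An elliptic equation has no time variable, so one can neither use adaptedness nor gain a small constant by working on a short interval. When the noise is additive, monotonicity methods get around this obstacle \cite{BP,NP}. For a multiplicative noise, Quer-Sardanyons and Tindel \cite{QT} solved $z''=\si(z)\dot x$ on an interval by Young integration, and studied the law of the solution. Their contraction argument requires a small $\si$ and a cutoff which switches off large noises. They left open the case of dimensions $2$ and $3$, for which they anticipated that a multidimensional rough path analysis would be needed. The problem in question is
\begin{equation}\label{eq:main}
-\Delta u=\si(u)\,\xi\quad\text{in }D,\qquad u=0\quad\text{on }\partial D .
\end{equation}

Regularity structures \cite{Ha} and paracontrolled distributions \cite{GIP} have since explained how to renormalize the product $\si(u)\xi$ in subcritical situations. For white noise this means $d\le3$. These theories are perturbative, as is the flow approach to elliptic equations in \cite{Du}. Without smallness, one knows how to construct the Anderson Hamiltonian, which corresponds to $\si(u)=u$ \cite{AC,La,GUZ,MZ,MO}. Semilinear elliptic equations built on this operator are solved in dimension two in \cite{ZD,BER}, where the noise still multiplies $u$ linearly. Singular elliptic problems with additive noise are treated in \cite{ADG,IORT}. For a nonlinear $\si$, the global results concern the parabolic equation: see \cite{CFW,SZZ} for $d=2$, and Esquivel and Schwarzfischer \cite{ES} for the whole subcritical range. The bound of \cite{ES} grows with time unless a mass term is present, so it does not control stationary solutions of the massless equation. As far as we know, even the existence of a solution to \eqref{eq:main} has remained open for white noise, in both dimensions.

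The present article has two goals.

\smallskip\noindent
\textbf{(i)} We solve \eqref{eq:main} in a pathwise manner, for every noise of regularity slightly below $-3/2$ which comes with a suitable lift, whatever its size (Theorem \ref{thm:exist}).

\smallskip\noindent
\textbf{(ii)} For white noise we describe the set of all solutions, since uniqueness fails in general.

\smallskip
Throughout, $d\in\{2,3\}$ and $D$ is a bounded domain with smooth boundary. After a dilation we may assume $\bar D\subset(0,1)^d$, and we regard $\xi$ as a distribution on $\T=\R^d/\Z^d$. We fix $\si\in C_b^\infty(\R)$ and set $\tau=\si\si'$. Let $\xi_\ep=\ep^{-d}\chi(\cdot/\ep)*\xi$, where $\chi\in C_c^\infty(\R^d)$ is an even probability density, and let
\[
\cn_\ep(u)=-\Delta u-\si(u)\xi_\ep+C_1^\ep\,\tau(u)+C_2^\ep\,(\tau\tau')(u).
\]
The deterministic constants $C_1^\ep,C_2^\ep$ are given in \eqref{eq:constants} and do not depend on $\si$. Denote by $\ce$ the space of $u\in C(\bar D)$ such that $u=0$ on $\partial D$ and $\Delta u\in L^\infty(D)$. Recall that $\ce\subset C^1(\bar D)\cap H^2(D)$. We set $\cs_\ep=\{u\in\ce:\cn_\ep(u)=0\}$. A \emph{solution} of \eqref{eq:main} is a uniform limit of functions $u_n\in\ce$ such that $\|\cn_{2^{-n}}(u_n)\|_\infty\to0$, and $\cs$ is the set of solutions. Proposition \ref{prop:char} gives an equivalent definition by an equation, with no approximation.

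\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$, let $\si\in C_b^\infty(\R)$ and let $\xi$ be a white noise.

\smallskip\noindent
\emph{(1)} Almost surely, $\cs$ is a nonempty compact subset of $C(\bar D)$, with a smallest and a largest element. Up to a null event, it does not depend on $\chi$.

\smallskip\noindent
Assume from now on that the zeros of $\si$, if any, are isolated.

\smallskip\noindent
\emph{(2)} Almost surely, $\#\cs$ is finite and odd, and every solution is nondegenerate in the sense of Section \ref{sec:diff}. As $\ep\to0$, we have $P(\#\cs_\ep=\#\cs)\to1$, and $\cs_\ep\to\cs$ in probability for the Hausdorff distance in $C(\bar D)$.

\smallskip\noindent
\emph{(3)} Let $u$ be any random function which belongs to $\cs$ almost surely, and let $x_1,\dots,x_k\in D$ be distinct. The law of $(u(x_1),\dots,u(x_k))$, restricted to $\{\si\ne0\}^k$, is absolutely continuous. In particular this vector has a density if $\si$ does not vanish.

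\smallskip\noindent
\emph{(4)} If $\si$ is odd and $\si'(0)\ne0$, then $P(\#\cs\ge N)>0$ for every $N$.
\end{theorem}

Part (4) applies to $\si=\delta\sin$ for every $\delta\ne0$. Thus a small coefficient does not restore uniqueness once the cutoff is removed. Some restriction is also needed in (3), since $0\in\cs$ when $\si(0)=0$.

The proof has two main ingredients.
\begin{itemize}
\item The first is a change of unknown $u=U(x,w)$, where $U$ solves an ordinary differential equation in the scale parameter. It turns \eqref{eq:main} into the Euler--Lagrange equation of a coercive functional with continuous coefficients. It is a nonlinear version of the exponential transform of Hairer and Labb\'e \cite{HL}, in the three-dimensional form of \cite{GUZ,MZ,MO}, and it is in the spirit of Doss and Sussmann \cite{Do,Su}. Defining products by telescoping along a semigroup is an idea found for instance in \cite{OW}.
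\item The second is a bound on all solutions. Where $u$ has slope $R$, the H\"older regularity of the noise suggests an effective force of order $R^{d/2}$ or slightly more. An inequality $|\Delta u|\le K(1+|\nabla u|^\alpha)$ with $\alpha>1$ does not bound $u$. We use the Gaussian nature of $\xi$ to reduce the force to $R\log R$, which is small enough for a barrier to exist. As in \cite{ES}, the comparison is made at the mollified level with a family of solutions indexed by their height. Here the family has to be steep, and it lives on balls of radius of order $(R\log R)^{-1/2}$.
\end{itemize}
Finiteness then follows from a transversality argument in the manner of \cite{Sm,ST}. For earlier uses of degree theory with additive noise, see \cite{ADG}. We do not rely on any solution theory for singular equations.

Section \ref{sec:path} contains the pathwise construction. The dependence of the solutions on the noise is studied in Section \ref{sec:diff}, which is also deterministic. White noise is treated in Section \ref{sec:white}. The letter $K$ denotes a constant whose value may vary, and $a\lesssim b$ means $a\le Kb$. Dependence on $D$ and on the norms $\|\si^{(j)}\|_\infty$ is not recorded.

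\section{Pathwise existence of solutions}\label{sec:path}

\subsection{Heuristic considerations}
Suppose that $\xi$ is smooth, let $C_1,C_2\in\R$, and write
\[
\cn(u)=-\Delta u-\si(u)\xi+C_1\tau(u)+C_2(\tau\tau')(u).
\]
With $G=(1-\Delta)^{-1}$ on $\T$, set
\begin{equation}\label{eq:trees}
X=G\xi,\qquad Y=G(|\nabla X|^2-C_1),\qquad Z=\nabla X\cdot\nabla Y,\qquad W=|\nabla Y|^2-C_2 .
\end{equation}
One expects the rough part of $\nabla u$ to be $\beta(x,u)=\si(u)\nabla X+\tau(u)\nabla Y$. Put $\mathcal Du=\nabla u-\beta(x,u)$. Since
\[
\beta_u\cdot\beta=\tau|\nabla X|^2+(\si\tau)'Z+\tau\tau'|\nabla Y|^2,
\]
taking the divergence of $\nabla u=\mathcal Du+\beta$ gives the exact identity
\begin{equation}\label{eq:cov}
\cn(u)=-\dv\mathcal Du-\beta_u\cdot\mathcal Du-(\si\tau)'(u)Z-(\tau\tau')(u)W-\si(u)X-\tau(u)Y .
\end{equation}
The noise and the constants no longer appear explicitly. We shall look for $U(x,w)$ such that $\nabla_xU-\beta(x,U)$ stays bounded when $\xi$ becomes rough. The equation for $w$ will then involve an operator
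\begin{equation}\label{eq:Q}
\cq[A,B,f](w)=-\dv(A\nabla w+B)+\tfrac12A_w|\nabla w|^2+B_w\cdot\nabla w-f,
\end{equation}
where $A,f$ are scalar, $B$ is a vector, and all coefficients are evaluated at $(x,w(x))$. By the chain rule, for any smooth vector field $S(x,w)$,
\begin{equation}\label{eq:null}
\cq[A,B,f+\dv_xS]=\cq[A,B+S,f].
\end{equation}

\subsection{Controls and change of unknown}
Fix $\ka=1/100$. For $F\in\{X,Y,Z,W\}$ we write $F_t=e^{t^2\Delta}F$ and $\dot F_t=\partial_tF_t=2t\Delta F_t$. For $\alpha>0$, the norm of $C^{-\alpha}$ is $\sup_{0<t\le1}t^\alpha\|F_t\|_\infty$.

\begin{definition}
A \emph{smooth control} consists of $\xi\in C^\infty(\T)$, two constants $C_1,C_2$ and a function $c\in C^1([0,1])$. Its \emph{lift} is $\bX=(X,Y,Z,W,\Theta,c)$, where $\Theta(t)=G(2\dot X_tZ_t-c'(t))$. We set
\begin{multline*}
\|\bX\|=\|X\|_{C^{1/2-\ka}}+\|Y\|_{C^{1-\ka}}+\|Z\|_{C^{-1/2-\ka}}+\|W\|_{C^{-\ka}}\\
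+\int_0^1t^{-2/3}\|\Theta(t)\|_{C^1}\,dt+|c(0)|+\sup_{0<t\le1}t^\ka|c(t)| .
\end{multline*}
A \emph{rough control} is a sequence of smooth controls whose lifts $\bX_n$ form a Cauchy sequence for this norm. The limit is again denoted by $\bX$.
\end{definition}

For a function of $(x,w)\in\T\times\R$, the notation $F=O(r)$ means that $\|\partial_w^jF\|_\infty\le K_jr$ for all $j\ge0$. We write $O_\bX(r)$ when the $K_j$ may depend on an upper bound for $\|\bX\|$.

Given a smooth control and $\la\in(0,1]$, define $U_t(x,w)$ for $0\le t\le\la$ by
\begin{equation}\label{eq:ode}
\partial_tU_t=\si(U_t)\dot X_t(x)+\tau(U_t)\dot Y_t(x),\qquad U_\la=w .
\end{equation}
Set
\[
J_t=\partial_wU_t,\qquad \theta_t=\nabla_xU_t-\si(U_t)\nabla X_t-\tau(U_t)\nabla Y_t,
\]
and let $U,J,\theta$ be the values at $t=0$. Note that $J>0$ and $\theta_\la=-\si(w)\nabla X_\la-\tau(w)\nabla Y_\la$.

\begin{proposition}\label{prop:normal}
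The functions $U-w$, $J$ and $1/J$ are $O_\bX(1)$, and $U$ is $(\frac12-\ka)$-H\"older in $x$, with a constant controlled by $\|\bX\|$. Let $A=J^2$. There are smooth functions
\begin{equation}\label{eq:Bf}
B=A\theta_\la+O_\bX(1),\qquad f=-J\theta_\la\cdot\partial_w(J\theta_\la)+O_\bX(\la^{-2/3})
\end{equation}
such that, with $\cq=\cq[A,B,f]$, for every locally bounded $w\in H^1_{\rm loc}$,
\begin{equation}\label{eq:conj}
J(\cdot,w)\,\cn\big(U(\cdot,w)\big)=\cq(w).
\end{equation}
Here both sides are tested against bounded, compactly supported $H^1$ functions. For $\la=1$, the functions $U-w,A,B,f$ and their $w$-derivatives depend on $\bX$ in a Lipschitz way on bounded sets, for the uniform norm.
\end{proposition}

\begin{proof}
\emph{Step 1: the flow.} Standard heat kernel estimates give
\begin{equation}\label{eq:heat}
\dot X_t,\ \nabla X_t,\ Z_t,\ t\nabla Z_t=O_\bX(t^{-1/2-\ka}),\qquad
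\dot Y_t,\ \nabla Y_t,\ W_t,\ t\nabla W_t=O_\bX(t^{-\ka}).
\end{equation}
The coefficients of \eqref{eq:ode} are therefore integrable in $t$. By Gronwall's lemma, $U_t-w$, $J_t$ and $1/J_t$ are $O_\bX(1)$. Differentiating the definition of $\theta_t$, we find
\[
\partial_t\theta_t=(\si'\dot X_t+\tau'\dot Y_t)\theta_t+\Omega_t,\qquad
\Omega_t=(\si'\tau-\si\tau')(\dot X_t\nabla Y_t-\dot Y_t\nabla X_t),
\]
with $\si,\tau$ and their derivatives evaluated at $U_t$. The terms in $\dot X_t\nabla X_t$ have cancelled, and $\Omega_t=O_\bX(t^{-1/2-2\ka})$ is integrable. Hence
\begin{equation}\label{eq:theta}
\theta_t=J_t\Big(\theta_\la-\int_t^\la J_s^{-1}\Omega_s\,ds\Big)=J_t\theta_\la+O_\bX(1).
\end{equation}
In particular $\theta_t=O_\bX(\la^{-1/2-\ka})$, while $\nabla_xU_t$ and $\partial_tU_t$ are $O_\bX(t^{-1/2-\ka})$. The H\"older bound on $U(x,w)-U(x',w)$ follows by comparing $U$ with $U_t$ for $t=|x-x'|\wedge\la$.

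\smallskip\noindent
\emph{Step 2: the products.} Let $g=\si\tau$, $\tilde g=\tau^2/2$ and $g_1=g'\si$. We claim that
\begin{equation}\label{eq:SV}
g(U)Z+\tilde g(U)W=\dv_xS+V,\qquad S=O_\bX(1),\quad V=O_\bX(\la^{-2/3}).
\end{equation}
Put $M(t)=\nabla\Theta(t)+2tZ_t\nabla X_t$. The definition of $\Theta$ gives
\[
\dot X_tZ_t-2t\nabla X_t\cdot\nabla Z_t=c'(t)+\Theta(t)-\dv M(t).
\]
We combine this with \eqref{eq:ode} and with $\nabla_xU_t=\si\nabla X_t+\tau\nabla Y_t+\theta_t$. Evaluating all nonlinear functions at $U_t$, we obtain
\[
\partial_t\big[gZ_t+\tilde gW_t-c(t)g_1\big]=\dv_xs_t+r_t,
\]
where $s_t=2tg\nabla Z_t+2t\tilde g\nabla W_t-g_1M(t)$ and
\begin{align*}
r_t={}&g_1\Theta(t)+g_1'\big(\nabla_xU_t\cdot M(t)-c(t)\partial_tU_t\big)
+g'\big(\tau\dot Y_tZ_t-2t(\tau\nabla Y_t+\theta_t)\cdot\nabla Z_t\big)\\
&+\tilde g'\big(W_t\,\partial_tU_t-2t\nabla_xU_t\cdot\nabla W_t\big).
\end{align*}
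The term containing $\theta_t$ is $O_\bX((\la t)^{-1/2-\ka})$. By \eqref{eq:heat} and Step 1, all the other terms of $s_t$ and $r_t$ are $O_\bX(t^{-2/3}(1+\|\Theta(t)\|_{C^1}))$. Thus \eqref{eq:SV} holds with $S=-\int_0^\la s_t\,dt$ and
\[
V=g(w)Z_\la+\tilde g(w)W_\la-c(\la)g_1(w)+c(0)g_1(U)-\int_0^\la r_t\,dt .
\]

\smallskip\noindent
\emph{Step 3: the equation.} Let $w$ be smooth and $u=U(\cdot,w)$. Then $\mathcal Du=J\nabla w+\theta$, and the gradient of $J(\cdot,w)$ is $J\beta_u+\theta_w+J_w\nabla w$. Multiplying \eqref{eq:cov} by $J$, we get
\begin{align*}
J\cn(u)={}&-\dv(A\nabla w+J\theta)+(\theta_w+J_w\nabla w)\cdot(J\nabla w+\theta)\\
&-\partial_w\big[g(U)Z+\tilde g(U)W\big]-J\big(\si(U)X+\tau(U)Y\big).
\end{align*}
By \eqref{eq:SV} and \eqref{eq:null}, this is \eqref{eq:conj} with
\[
B=J\theta+S_w,\qquad f=V_w-\theta\cdot\theta_w+J\big(\si(U)X+\tau(U)Y\big).
\]
The identity extends to general $w$ by mollification. The estimates \eqref{eq:Bf} follow from \eqref{eq:theta} and \eqref{eq:SV}.

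Finally, $U_t$ and its $w$-derivatives are Lipschitz functions of $\bX$ on bounded sets, by Gronwall's lemma. The formulas for $\theta_t,S,V$ are integrals of products of such functions with linear functions of $\bX$, each of which has been estimated above. This proves the last assertion.
\end{proof}

\subsection{Weighted spaces}
Until the end of Section \ref{sec:diff} we take $\la=1$ and fix a rough control. Objects attached to its $n$-th term carry an index $n$, and $U,J,A,B,f,\cq$ denote their limits.

Let $\gamma$ be the harmonic function in $D$ such that $U(x,\gamma(x))=0$ on $\partial D$. By Proposition \ref{prop:normal} and interpolation, $\gamma_n\to\gamma$ in $C^{1/3}(\partial D)$. These boundary values need not have an $H^1$ extension, so we use weights. Let $\varrho$ be the distance to $\partial D$. For $q\ge10$ set $\omega=\varrho^{1-(d+1)/q}$ and
\begin{align*}
\cx_q&=\{v\in C(\bar D)\cap W^{1,q}_{\rm loc}(D):\ v|_{\partial D}=0,\ \omega\nabla v\in L^q(D)\},\\
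\cy_q&=\{\dv F:\ \omega F\in L^q(D)\}.
\end{align*}
The norms are $\|\omega\nabla v\|_{L^q}$ and the quotient norm. The space $C_c^\infty(D)$ is dense in $\cy_q$. The dual $\cy_q^*$ is the completion of $C_c^\infty(D)$ for the norm $\|\omega^{-1}\nabla\vp\|_{L^{q'}}$.

\begin{lemma}\label{lem:spaces}
\emph{(a)} $\cx_q$ embeds in $C^{1/q}(\bar D)$.

\noindent
\emph{(b)} The space $\{F:\omega^2F\in L^{q/2}(D)\}$ embeds compactly in $\cy_q$.

\noindent
\emph{(c)} If $a\in C(\bar D)$ is positive, then $v\mapsto-\dv(a\nabla v)$ is an isomorphism from $\cx_q$ onto $\cy_q$.
\end{lemma}

\begin{proof}
By Morrey's inequality, the oscillation of $v$ on a Whitney cube $Q$ of side $r$ is at most $Kr^{1/q}\|\omega\nabla v\|_{L^q}$. Summing along chains of cubes gives (a).

On the same cube, Sobolev's inequality gives
\[
\|\omega^{-2}\vp\|_{L^{(q/2)'}(Q)}\lesssim r^{1/q}\big\|\omega^{-1}(|\nabla\vp|+|\vp|/\varrho)\big\|_{L^{q'}(Q)}.
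\]
We sum over $Q$, using $(q/2)'\ge q'$ and Hardy's inequality $\|\omega^{-1}\vp/\varrho\|_{L^{q'}}\lesssim\|\omega^{-1}\nabla\vp\|_{L^{q'}}$. This shows that $\vp\mapsto\omega^{-2}\vp$ is bounded from $\cy_q^*$ to $L^{(q/2)'}$. It is compact, by Rellich's theorem and the factor $r^{1/q}$. Assertion (b) follows by duality.

For (c) we use \cite[Theorem 2.5]{BDS}. It states that on a bounded $C^1$ domain, for continuous elliptic coefficients and any Muckenhoupt $A_q$ weight, the equation $\dv(a\nabla v)=\dv F$ has a solution $v\in W_0^{1,1}$ whose gradient is bounded by $F$ in the weighted $L^q$ norm. Any solution in $W_0^{1,p}$ with $p>1$ coincides with it. The weight $\omega^q=\varrho^{q-d-1}$ is in $A_q$, because $-1<q-d-1<q-1$. The solution is in $\cx_q$ by the proof of (a), and $\cx_q\subset W_0^{1,p}$ for some $p>1$ by H\"older's inequality.
\end{proof}

We have $|\nabla\gamma|\lesssim\varrho^{-2/3}\|\gamma\|_{C^{1/3}(\partial D)}$ and $q>3d$. Hence $\omega\nabla\gamma_n\to\omega\nabla\gamma$ in $L^q$. For $v\in\cx_q$ we can thus define
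\[
\cu(v)=U(\cdot,\gamma+v),\qquad \cf(v)=\cq(\gamma+v).
\]
The map $\cu$ is injective, and $\cu(v)$ vanishes on $\partial D$.

\begin{lemma}\label{lem:fred}
The map $\cf:\cx_q\to\cy_q$ is smooth, and its derivative at any point is Fredholm of index zero. We have $\cf_n\to\cf$ in $C^1$ on bounded sets. If $(v_n)$ is bounded in $\cx_q$, and $\cf_n(v_n)$ or $\cf(v_n)$ is bounded in $L^\infty$, then $(v_n)$ is relatively compact in $\cx_q$.
\end{lemma}

\begin{proof}
The coefficients of \eqref{eq:Q} are smooth functions of $w\in C(\bar D)$ with values in $C(\bar D)$, and $\cq$ is polynomial in $\nabla w$. Smoothness and convergence therefore follow from Lemma \ref{lem:spaces}. The derivative is the sum of the isomorphism $-\dv(A(\cdot,w)\nabla\,\cdot\,)$ and of terms which are compact by parts (a) and (b) of that lemma.

For the last claim we may assume that $\gamma_n+v_n$ converges uniformly to some $w$. The terms of \eqref{eq:Q} outside the divergence are relatively compact in $\cy_q$ by (b), and the coefficients inside it converge uniformly. So $\dv(A(\cdot,w)\nabla v_n)$ is relatively compact in $\cy_q$, and (c) applies.
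\end{proof}

\begin{lemma}\label{lem:reg}
For each $L$ there is $q_0(L)\ge10$ with the following property. Let $q\ge q_0(L)$, and let $u\in\ce$ satisfy $\|u\|_\infty+\|\cn_n(u)\|_\infty\le L$ for some $n$. Then $u=\cu_n(v)$, where $\|v\|_{\cx_q}$ is bounded independently of $u$ and $n$.
\end{lemma}

\begin{proof}
Write $u=U_n(\cdot,w)$, so that $w\in C^1(\bar D)$. By \eqref{eq:conj}, $w$ solves an equation $\dv\mathbf a(x,w,\nabla w)=a_0(x,w,\nabla w)$ with
\[
\mathbf a\cdot p\ge K^{-1}|p|^2-K,\qquad (1+|p|)|\mathbf a|+|a_0|\le K(1+|p|)^2 .
\]
By \cite[Chapter 4, Theorem 1.1]{LU}, a bounded $H^1$ solution of such an equation with H\"older boundary values lies in $C^\delta(\bar D)$. The exponent $\delta\in(0,1)$ and the norm are controlled by $K$, $\|w\|_\infty$ and the boundary values. They are thus uniform in $u$ and $n$, and so is the modulus of continuity of $A_n(\cdot,w)$.

Set $E(x,r)=r^{1-d/q}\|\nabla w\|_{L^q(B(x,r))}$. The interior $W^{1,q}$ estimate for linear equations with continuous coefficients and a right-hand side in $L^{q/2}$ gives
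\[
E(x,r)\le K\big(r^\delta+E(x,2r)^2\big)\qquad\text{if }B(x,2r)\subset D .
\]
Let $N(r)=\sup\{E(x,s):s\le r,\ B(x,4s)\subset D\}$. Covering $B(x,2s)$ by boundedly many balls of radius $s/2$ centered in it, we get $N(r)\le K(r^\delta+N(r)^2)$. The function $N$ is continuous for small $r$, and $N(0+)=0$. Hence $N(r)\le2Kr^\delta$ for $r\le r_0$, with $r_0$ uniform. Summing over a Whitney covering,
\[
\int_D\omega^q|\nabla w|^q\lesssim\int_D\varrho^{q\delta-d-1},
\]
and this is finite when $q>d/\delta$.
\end{proof}

\subsection{Solutions and the variational argument}
We shall need to perturb the noise. For $h\in C(\bar D)$, put $\cn_n^h(u)=\cn_n(u)-\si(u)h$. Let $\cs^h$ be the set of uniform limits $u$ of sequences $u_n\in\ce$ with $\|\cn_n^h(u_n)\|_\infty\to0$. We call $(u_n)$ an \emph{approximating sequence} of $u$, and write $\cs=\cs^0$. Set
\[
\cg(v,h)=\cf(v)-J(\cdot,\gamma+v)\,\si(\cu(v))\,h .
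\]
Then \eqref{eq:conj} reads
\begin{equation}\label{eq:conj2}
\cg_n(v,h)=J_n(\cdot,\gamma_n+v)\,\cn_n^h(\cu_n(v)).
\end{equation}

\begin{proposition}\label{prop:char}
\emph{(a)} Let $u\in\cs^h$, $L>\|u\|_\infty+\|\si\|_\infty\|h\|_\infty$ and $q\ge q_0(L)$. Then $u=\cu(v)$ with $v\in\cx_q$ and $\cg(v,h)=0$. Every approximating sequence has the form $\cu_n(v_n)$ with $v_n\to v$ in $\cx_q$.

\noindent
\emph{(b)} If $q\ge10$, $v\in\cx_q$ and $\cg(v,h)=0$, then $\cu(v)\in\cs^h$.

\noindent
In particular, $\cs^h$ depends on the rough control only through $\bX$.
\end{proposition}

\begin{proof}
In (a), the sequence $(v_n)$ converges uniformly, and it is relatively compact in $\cx_q$ by Lemmas \ref{lem:reg} and \ref{lem:fred}. We can thus pass to the limit in \eqref{eq:conj2}.

In (b), the operator $\cl=D_v\cg(v,h)$ is Fredholm of index zero. Since $C_c^\infty(D)$ is dense in $\cy_q$, there is a finite rank operator $T:\cx_q\to C_c^\infty(D)$ such that $\cl+T$ is invertible. For large $n$, the inverse function theorem gives $v_n\to v$ with $\cg_n(v_n,h)=T(v-v_n)$. The right-hand side tends to zero uniformly. By \eqref{eq:conj2}, $\cu_n(v_n)$ is an approximating sequence of $\cu(v)$.
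\end{proof}

\begin{theorem}\label{thm:exist}
For every rough control and every $\si\in C_b^\infty(\R)$, the set $\cs$ is nonempty.
\end{theorem}

\begin{proof}
For each $n$, the function $\gamma_n$ is smooth. On $\gamma_n+H_0^1(D)$, the functional
\[
w\longmapsto\int_D\Big(\tfrac12A_n(x,w)|\nabla w|^2+B_n(x,w)\cdot\nabla w-\int_0^{w}f_n(x,r)\,dr\Big)dx
\]
is coercive and weakly lower semicontinuous. Let $w_n$ be a minimizer. Comparing it with $w_n\wedge k$ for $k>\|\gamma_n\|_\infty$, we find
\[
\int_{\{w_n>k\}}|\nabla w_n|^2\le K\int_{\{w_n>k\}}\big(|\nabla w_n|+w_n-k\big),
\]
with $K$ independent of $n$. By the Poincar\'e and Cauchy--Schwarz inequalities, the left-hand side is at most $K|\{w_n>k\}|$. Sobolev's inequality then gives
\[
(k'-k)^6\,|\{w_n>k'\}|\le K|\{w_n>k\}|^3\qquad(k'>k).
\]
Stampacchia's iteration lemma bounds $w_n$ from above, uniformly in $n$. The lower bound is obtained in the same way.

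The Euler--Lagrange equation is $\cq_n(w_n)=0$. By \eqref{eq:conj}, the functions $U_n(\cdot,w_n)$ belong to $\ce$, are uniformly bounded and solve $\cn_n(u)=0$. By Lemmas \ref{lem:reg} and \ref{lem:fred}, a subsequence of $w_n-\gamma_n$ converges in some $\cx_q$ to a zero of $\cf$. We conclude by Proposition \ref{prop:char}(b).
\end{proof}

\section{Differentiability of the solutions with respect to the noise}\label{sec:diff}

Let $H_m$ be the space of real trigonometric polynomials on $\T$ of degree at most $m$. We now study $\cs^h$ for small $h\in H_m$.

We say that $u\in\cs^h$ is \emph{degenerate} if it has an approximating sequence $(u_n)$ for which there are $\psi_n\in\ce$ satisfying
\begin{equation}\label{eq:deg}
\psi_n\to\psi\ne0\quad\text{and}\quad(\cn_n^h)'(u_n)\psi_n\to0,\qquad\text{both uniformly}.
\end{equation}
This definition does not refer to the change of unknown, which will matter when we translate the white noise.

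\begin{lemma}\label{lem:deg}
In the setting of Proposition \ref{prop:char}(a), $u$ is degenerate if and only if $\cl=D_v\cg(v,h)$ is not invertible. In that case \eqref{eq:deg} can be achieved for every approximating sequence.
\end{lemma}

\begin{proof}
Take any approximating sequence $u_n=\cu_n(v_n)$. The operators $\cl_n=D_v\cg_n(v_n,h)$ converge to $\cl$ in norm. Differentiating \eqref{eq:conj2} gives
\begin{equation}\label{eq:lin}
\cl_n\phi=J_n\,(\cn_n^h)'(u_n)(J_n\phi)+(\partial_wJ_n)\,\cn_n^h(u_n)\,\phi .
\end{equation}
If \eqref{eq:deg} holds, then $\cl_n(\psi_n/J_n)\to0$ while $\psi_n/J_n\not\to0$. So $\cl$ is not invertible.

Conversely, if $\cl$ is not invertible, it has a kernel element $\phi\ne0$. With $T$ as in the proof of Proposition \ref{prop:char}, let $\phi_n=(\cl_n+T)^{-1}T\phi$. Then $\phi_n\to\phi$, and $\cl_n\phi_n=T(\phi-\phi_n)\to0$ uniformly. By \eqref{eq:lin}, the functions $\psi_n=J_n\phi_n$ are in $\ce$ and satisfy \eqref{eq:deg}.
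\end{proof}

We shall use the following two hypotheses, which are verified for white noise in Section \ref{sec:white}.

\smallskip\noindent
\textbf{(B)} There is $L$ such that, for infinitely many $n$, every $u\in\ce$ with $\|\cn_n(u)\|_\infty\le1$ satisfies $\|u\|_\infty\le L$.

\smallskip\noindent
\textbf{(Z)} The zeros of $\si$ are isolated. For no zero $a$ does \eqref{eq:deg} hold with $h=0$ and $u_n\equiv a$.

\smallskip
Under (B) we fix $q\ge q_0(L+2)$ and consider only those $h$ for which $\|\si\|_\infty\|h\|_\infty<1$. The elements of $\cs^h$ are then bounded by $L$. By Proposition \ref{prop:char} and Lemma \ref{lem:reg}, $\cu$ is a bijection from $\Sigma^h=\{v\in\cx_q:\cg(v,h)=0\}$ onto $\cs^h$, and the sets $\Sigma^h$ are uniformly bounded. Lemma \ref{lem:fred} now shows that
\begin{equation}\label{eq:usc}
\Sigma^0\text{ is compact, and any neighborhood of }\Sigma^0\text{ contains }\Sigma^h\text{ for small }h .
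\end{equation}

\begin{proposition}\label{prop:extreme}
Under \emph{(B)}, the set $\cs$ is compact and has a largest and a smallest element.
\end{proposition}

\begin{proof}
Compactness follows from \eqref{eq:usc}. Let $s\in(0,1]$. The nonlinearity in $\cn_n$ is bounded. Hence a large multiple of $(-\Delta)^{-1}1$, with Dirichlet conditions, is a supersolution of $\cn_n(u)=s$ which lies above every subsolution in $\ce$. Monotone iteration from it gives a solution $u_n^s\in\ce$ which also lies above every such subsolution.

By (B) and Lemmas \ref{lem:reg} and \ref{lem:fred}, a subsequence of $(u_n^s)_n$ converges to some $\cu(v^s)$. Here $\cf(v^s)=sJ(\cdot,\gamma+v^s)$, and $v^s$ is bounded in $\cx_q$ uniformly in $s$. Any approximating sequence of an element of $\cs$ eventually consists of subsolutions, so $\cu(v^s)$ lies above all of $\cs$. A limit point of $v^s$ as $s\to0$ belongs to $\Sigma^0$ and gives the largest element. The smallest one is obtained with $s<0$.
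\end{proof}

\begin{proposition}\label{prop:sard}
Assume \emph{(B)} and \emph{(Z)}. There is $m$ such that, for Lebesgue almost every $h$ in a neighborhood of $0$ in $H_m$, no element of $\cs^h$ is degenerate.
\end{proposition}

\begin{proof}
Let $v\in\Sigma^0$, $w=\gamma+v$ and $u=\cu(v)$. We first show that the full derivative $D\cg(v,0):\cx_q\times H_m\to\cy_q$ is onto for large $m$. The range of $\cq'(w)=D_v\cg(v,0)$ is closed and has finite codimension. So if the claim fails, some nonzero $\vp\in\cy_q^*$ annihilates this range, as well as $J\si(u)h$ for every trigonometric polynomial $h$. Then $\vp\,\si(u)=0$ almost everywhere. If $\si$ has no zero, this is already a contradiction.

In general, $\vp$ is supported in the union of the compact sets $\Lambda_a=\{u=a\}$, where $a$ runs through the finitely many zeros of $\si$ in $[-L,L]$. Define $w^a$ by $U(\cdot,w^a)\equiv a$. Replacing $\si$ by $\si(a+\cdot)$ translates the coefficients $A,B,f$ by $a$ in the variable $w$, and the translated problem has the solution $0$. By (Z) and Lemma \ref{lem:deg} applied to that solution, $\cq'(w^a):\cx_q\to\cy_q$ is invertible.

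Choose a smooth $\zeta_a$ equal to $1$ near $\Lambda_a$ and to $0$ near the other sets $\Lambda_{a'}$. Almost everywhere on $\Lambda_a$ we have $w=w^a$ and $\nabla w=\nabla w^a$. Therefore, for all $\phi\in\cx_q$,
\[
\jb{\cq'(w^a)\phi,\zeta_a\vp}=\jb{\cq'(w)(\zeta_a\phi),\vp}=0,
\]
since both brackets reduce to the same integral over $\Lambda_a$. Thus $\zeta_a\vp=0$ for each $a$, and $\vp=0$. This contradiction proves the claim.

Surjectivity is an open condition. By \eqref{eq:usc}, there are $m$ and a neighborhood $\mathcal O$ of $0$ in $H_m$ such that $\cg:\cx_q\times\mathcal O\to\cy_q$ is a submersion at each of its zeros. Its zero set is then a smooth, separable manifold of dimension $m$. A point $h$ is a regular value of the projection of this manifold to $\mathcal O$ exactly when $D_v\cg(v,h)$ is invertible for all $v\in\Sigma^h$. Sard's theorem and Lemma \ref{lem:deg} finish the proof.
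\end{proof}

\begin{theorem}\label{thm:diff}
Assume \emph{(B)}, and that no element of $\cs$ is degenerate. Then $\cs$ is finite. There are smooth maps $u^1,\dots,u^N$, from a neighborhood of $0$ in $C(\bar D)$ to $C(\bar D)$, such that $\cs^h=\{u^1(h),\dots,u^N(h)\}$.

Moreover, let $x_1,\dots,x_k\in D$ be distinct, and suppose that $\si(u^i(0)(x_j))\ne0$ for all $j$. Then, for large $m$, the map $H_m\ni h\mapsto(u^i(h)(x_j))_{j\le k}$ is a submersion at $0$.
\end{theorem}

\begin{proof}
The first part follows from Lemma \ref{lem:deg}, the implicit function theorem and \eqref{eq:usc}. Let $u=u^i(0)=\cu(v)$ and $\cl=D\cf(v)$, and write $J$ for $J(\cdot,\gamma+v)$. Then
\[
Du^i(0)h=J\,\cl^{-1}\big(J\si(u)h\big).
\]
If the second part fails, there is $b\in\R^k\setminus\{0\}$ such that the element $\vp\in\cy_q^*$ defined by
\[
\jb{y,\vp}=\sum_jb_jJ(x_j)(\cl^{-1}y)(x_j)
\]
annihilates $J\si(u)h$ for every trigonometric polynomial $h$. Then $\vp\,\si(u)=0$, so $\vp$ vanishes near each $x_j$. Take $y=\cl\phi$, where $\phi$ is a bump function with small support around $x_j$. This gives $b_j=0$ for every $j$, a contradiction.
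\end{proof}

\section{Elliptic equations driven by white noise}\label{sec:white}

Let $P$ be the law of white noise on $H^{-2}(\T)$, with the completed Borel $\si$-field. For $\ep\in(0,1]$ we apply \eqref{eq:trees} to $\xi_\ep$, with
\begin{equation}\label{eq:constants}
C_1^\ep=E|\nabla X(0)|^2,\qquad C_2^\ep=E|\nabla Y(0)|^2,\qquad c(t)=E[X_t(0)Z_t(0)].
\end{equation}
The resulting lift is denoted by $\bX_\ep$. By stationarity $c'(t)=2E[\dot X_tZ_t]$, so that $\Theta(t)$ is centered.

\subsection{The lift of white noise}
Objects of this kind are constructed in \cite{CC,GUZ}. We give a proof because $\Theta$ has a different form here, and because we need bounds with sharp logarithms.

\begin{proposition}\label{prop:lift}
There are $\nu>0$ and a random $\bX$, not depending on $\chi$, such that $E\|\bX\|<\infty$ and $E\|\bX_\ep-\bX\|\lesssim\ep^\nu$.
\end{proposition}

\begin{proof}
Frequencies range over $(2\pi\Z)^d$, and $\jb k^2=1+|k|^2$. For a stationary field $F$, let $\mu_F(k)=E|\hat F(k)|^2$. If $F$ lies in the $n$-th Wiener chaos and has Fourier kernel $\mathsf f$, then
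\[
\mu_F(k)\le n!\sum_{k_1+\dots+k_n=k}|\mathsf f(k_1,\dots,k_n)|^2.
\]
For fields in the first four chaoses, hypercontractivity and Besov embedding show that $\mu_F\lesssim\jb k^{-3-2\alpha}$ implies $E\|F\|_{C^{\alpha'}}\lesssim1$ for $\alpha'<\alpha$. We also use
\begin{equation}\label{eq:conv}
\sum_l\jb l^{-a}\jb{k-l}^{-b}\lesssim\jb k^{3-a-b},\qquad a,b<3<a+b.
\end{equation}
This holds for $d=3$, and hence for $d=2$. If $a$ or $b$ equals $3$, it holds with an arbitrarily small loss in the exponent, which we denote by a sign $+$. Put $\mathsf m(k)=\hat\chi(\ep k)$, an even function with $|\mathsf m|\le1$. All bounds below are uniform in $\ep$.

\smallskip\noindent
\emph{The fields $X$ and $Y$.} The kernel of $X$ is $\mathsf m(k)\jb k^{-2}$. That of $Y$ is bounded by $\jb{k_1+k_2}^{-2}\jb{k_1}^{-1}\jb{k_2}^{-1}$. Hence
\begin{equation}\label{eq:muXY}
\mu_X\le\jb k^{-4},\qquad\mu_Y\lesssim\jb k^{-5}.
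\end{equation}

\smallskip\noindent
\emph{The field $Z$.} Its third chaos component has $\mu\lesssim\jb k^{-2+}$ by \eqref{eq:conv}. Its first chaos component has kernel
\[
-\frac{2\mathsf m(k)}{\jb k^2}\sum_l\mathsf m(l)^2\,\frac{k\cdot l}{\jb l^4}\ l\cdot\Big(\frac{k+l}{\jb{k+l}^2}-\frac l{\jb l^2}\Big),
\]
where we have subtracted a term which is odd in $l$. The last parenthesis is bounded by $|k|\jb l^{-1}\jb{k+l}^{-1}$, so this kernel is $\lesssim\jb k^{-1+}$. Thus $\mu_Z\lesssim\jb k^{-2+}$, and $|c(t)|\lesssim t^{-\alpha}$ for every $\alpha>0$. Since $X(0)$ and $\nabla X(0)$ are independent, we also have
\[
c(0)=-\tfrac12E[X^2\Delta Y]=-\tfrac12E[X^2Y].
\]
This is a series dominated by $\sum\jb{k_1}^{-3}\jb{k_2}^{-3}\jb{k_1+k_2}^{-2}<\infty$.

\smallskip\noindent
\emph{The field $W$.} Its fourth chaos component has $\mu\lesssim\jb k^{-3+}$. By the Cauchy--Schwarz inequality, the kernel of its second chaos component is at most a constant times
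\[
\jb{k_1}^{-1}\jb{k_2}^{-1}\sum_l\jb l^{-2}\jb{k_1+l}^{-1}\jb{k_2-l}^{-1}\lesssim\jb{k_1}^{-3/2}\jb{k_2}^{-3/2}.
\]
Hence $\mu_W\lesssim\jb k^{-3+}$.

\smallskip\noindent
\emph{The field $\Theta$.} We claim that the centered part of $\dot X_tZ_t$ has $\mu\lesssim t^{-1/2}\jb k^{-3/2+}$. The kernel of $\dot X_t$ is even and bounded by $2te^{-t^2|k|^2}\lesssim t^{-1/4}\jb k^{-5/4}$. With \eqref{eq:conv}, this proves the claim for the terms in which $\dot X_t$ is not contracted with $Z_t$. The contraction with the first chaos component of $Z_t$ is the mean. Two contractions with the third chaos component remain.

If $\dot X_t$ is contracted with a leg of $\nabla Y$, the kernel is at most a constant times
\[
t^{-1/4}\jb{k_1}^{-1}\jb{k_2}^{-1}\sum_l\jb l^{-9/4}\jb{l+k_2}^{-1}\lesssim t^{-1/4}\jb{k_1}^{-1}\jb{k_2}^{-5/4},
\]
and \eqref{eq:conv} applies again. If it is contracted with $\nabla X$, we obtain a Fourier multiplier applied to $\nabla Y$. After subtracting a term which is odd in $l$, this multiplier is bounded by
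\[
\sum_l2te^{-t^2|l|^2}\jb l^{-1}\big|e^{-t^2|k+l|^2}-e^{-t^2|l|^2}\big|\lesssim t^{-1}\min(1,t|k|)\le t^{-1/4}|k|^{3/4}.
\]
Together with \eqref{eq:muXY}, this proves the claim. It follows that $E\|\Theta(t)\|_{C^1}\lesssim t^{-1/4}$, which is integrable against $t^{-2/3}dt$.

\smallskip
Define $\bX$ by putting $\mathsf m=1$ in all these kernels and series, after the subtractions. We have $|\mathsf m(l)-1|\lesssim(\ep\jb l)^\nu$. The same estimates therefore apply to $\bX_\ep-\bX$, with an extra factor $\ep^\nu$ and with exponents changed by a multiple of $\nu$. Every condition we used on the exponents is strict, so the result holds for small $\nu$.
\end{proof}

In particular, if $\ep_n\le2^{-n}$, then $(\bX_{\ep_n})$ is almost surely the lift of a rough control, with limit $\bX$. For $\ep_n=2^{-n}$, the set $\cs$ of Section \ref{sec:path} is the one in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:log}
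There is an absolute constant $K_0$ such that the following holds with probability tending to $1$ as $t_0\to0$, uniformly in $\ep$. For all $t\le t_0$,
\begin{equation}\label{eq:log}
\|\dot X_t\|_\infty+\|\nabla X_t\|_\infty\le K_0\big(t^{-1}\log(1/t)\big)^{1/2},\qquad\|\dot Y_t\|_\infty\le K_0\log(1/t).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be a stationary field in the $n$-th chaos and $F_t=e^{t^2\Delta}F$. For $p\ge2$ we have $\|F_t\|_\infty\le Kt^{-d/p}\|F_{t/2}\|_{L^p}$, with $K$ independent of $p$. Take $p=\log(1/t)$. Hypercontractivity and Markov's inequality show that, outside an event of probability $t$,
\[
\|F_t\|_\infty\lesssim(\log(1/t))^{n/2}\big(E|F_{t/2}(0)|^2\big)^{1/2}.
\]
By \eqref{eq:muXY}, the last factor is $\lesssim t^{-3/2}$, $t^{-1/2}$ and $t^{-1}$ for $F=\Delta X$, $\nabla X$ and $\Delta Y$ respectively. We sum the probabilities over dyadic $t$, and use that $\|F_t\|_\infty$ is nonincreasing in $t$.
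\end{proof}

\subsection{A bound on all the solutions}
The aim of this subsection is the following estimate.

\begin{theorem}\label{thm:bound}
There is a tight family of random variables $(L_\ep)_{0<\ep\le1}$ such that every $u\in\ce$ with $\|\cn_\ep(u)\|_\infty\le1$ satisfies $\|u\|_\infty\le L_\ep$.
\end{theorem}

We first construct local supersolutions close to steep affine functions. Let $\eta\in(0,1)$ be a deterministic constant, to be fixed in Lemma \ref{lem:local}. For a large integer $R$, set
\[
\la=1/R,\qquad\ell=\eta\,(R\log R)^{-1/2}.
\]
Call $(z,j)$ \emph{admissible} if $z\in R^{-1}\Z^d\cap[0,1]^d$, $j\in\Z$ and $|j|\le\exp(R^{1/4})$. For $y$ in the unit ball $\mathbb B$ and $v\in\R$, we use the coordinates
\begin{equation}\label{eq:coord}
x=z+\ell y,\qquad w=j+R\ell y_1+v .
\end{equation}
Let $\Phi$ be the fundamental solution of $\Delta$ on $\R^d$, and define
\begin{align*}
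\Gamma(y,v)&=-\ell^2\big[\si(w)\,\Delta X_\la(x)+\si''(w)\,R^2(X-X_\la)(x)\big],\\
\Pi(\cdot,v)&=\nabla\Phi*\big(\mathbf 1_{\mathbb B}\Gamma(\cdot,v)\big).
\end{align*}
Thus $\dv_y\Pi=\Gamma$ in $\mathbb B$. The field $\Gamma$ is the one term of the rescaled equation which is not small in the uniform norm. It is linear in $\xi$, which allows us to estimate $\Pi$ in the norm
\[
\|\Pi\|_*=\sum_{i=0}^3\|\partial_v^i\Pi\|_{L^6(\mathbb B\times[-3,3])}.
\]

\begin{lemma}\label{lem:gauss}
The following holds with probability tending to $1$ as $R_0\to\infty$, uniformly in $\ep$: for all $R\ge R_0$ and all admissible $(z,j)$, we have $\|\Pi\|_*\le\eta$.
\end{lemma}

\begin{proof}
Each of the fields $F=\Delta X_\la$ and $F=R^2(X-X_\la)$ is obtained from $\xi$ by a Fourier multiplier bounded by $K\min(1,R^2\jb k^{-2})$. Therefore $F(x)$ has standard deviation $\lesssim R^{3/2}$, and $\jb{F,\vp}$ has standard deviation $\lesssim\|\vp\|_{L^2}$. Now $\partial_v^i\Pi(y,v)$ is a sum of two terms
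\[
\ell\int_{B(z,\ell)}\nabla\Phi(x-x')\,b(x')\,F(x')\,dx',
\]
where $b$ is deterministic and uniformly bounded. On $|x-x'|\le1/R$, the kernel has $L^1$ norm $\lesssim1/R$. On $1/R\le|x-x'|\le2\ell$, it has $L^2$ norm $\lesssim R^{1/2}$. So each term is a centered Gaussian variable with standard deviation $\lesssim\ell R^{1/2}$, and
\[
E\|\Pi\|_*\lesssim\eta\,(\log R)^{-1/2}.
\]

Convolution with $\nabla\Phi$ maps $L^2(\mathbb B)$ to $L^6(\mathbb B)$, because $d\le3$. Hence the linear map $\xi\mapsto\Pi$ has norm $\lesssim\ell^{2-d/2}\le\ell^{1/2}$ from $L^2(\T)$ to $\|\cdot\|_*$. For large $R$, Gaussian concentration gives
\[
P(\|\Pi\|_*>\eta)\le\exp\big(-\eta^2/(K\ell)\big)\le\exp\big(-\eta R^{1/2}/K\big).
\]
There are at most $KR^d\exp(R^{1/4})$ admissible pairs. The result follows by a union bound over these pairs and over $R\ge R_0$.
\end{proof}

Let $Q(y)=|y|^2/d-y_1^2$. This polynomial is harmonic, and $|Q|\le1$ on $\mathbb B$.

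\begin{lemma}\label{lem:local}
One can choose $\eta$, depending only on $\si$, so that the following holds. Let $R$ be large enough in terms of $\si$ and of an upper bound for $\|\bX_\ep\|$. Assume that \eqref{eq:log} holds for $t\le1/R$, and let $(z,j)$ be such that $\|\Pi\|_*\le\eta$. Then there is a continuous family $(\hat u_s)_{|s-j|\le1}$ in $C(\bar B(z,\ell))$ such that $\cn_\ep(\hat u_s)=2$ in $B(z,\ell)$ and
\begin{equation}\label{eq:leaf}
\big|\hat u_s(z+\ell y)-s-R\ell y_1-Q(y)\big|\le1/50,\qquad y\in\mathbb B .
\end{equation}
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:normal} with $\la=1/R$. Let $\mu=(R^{-1}\log R)^{1/2}$, so that $\ell R\mu=\eta$ and $R\mu^2=\log R$. In this proof, the constants in $O(\cdot)$ depend only on $\si$. In particular they depend neither on $\eta$ nor on the noise. The terms $O_\bX(\cdot)$ are of lower order in $R$, and we absorb them by taking $R$ large.

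\smallskip\noindent
\emph{Step 1: size of the coefficients.} By \eqref{eq:log},
\[
\int_0^\la\|\dot X_t\|_\infty\,dt=O(\mu),\qquad\int_0^\la\|\dot Y_t\|_\infty\,dt=O(\mu^2).
\]
Equation \eqref{eq:ode} first gives $U_t-w=O(\mu)$, and then $U=w+\si(w)(X-X_\la)+O(\mu^2)$. Consequently
\[
A-1=2\si'(w)(X-X_\la)+O(\mu^2)=O(\mu).
\]
By \eqref{eq:log} and \eqref{eq:heat}, $\theta_\la=O(R\mu)$. Using \eqref{eq:Bf} and $\Delta Y_\la=R\dot Y_\la/2$, we obtain
\[
B-\theta_\la=O(R\mu^2),\qquad f=O(R^2\mu^2),\qquad\dv_x\theta_\la=-\si(w)\Delta X_\la+O(R^2\mu^2).
\]

\smallskip\noindent
\emph{Step 2: rescaling.} By \eqref{eq:null}, $\cq=\cq[A,B-\theta_\la,f+\dv_x\theta_\la]$. We substitute \eqref{eq:coord}, with $v$ a function of $y$. This gives $\ell^2\cq(w)=\cq[A,\tilde B,\tilde f](v)$ in the variable $y$, where
\begin{align*}
\tilde B&=\ell\big((A-1)Re_1+B-\theta_\la\big)=O(\eta),\\
\tilde f&=\ell^2\big(f+\dv_x\theta_\la-\tfrac12R^2A_w-Re_1\cdot\partial_w(B-\theta_\la)\big)=\Gamma+O(\eta^2).
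\end{align*}
By \eqref{eq:conj} and another use of \eqref{eq:null}, the equation $\cn_\ep(U(\cdot,w))=2$ becomes
\begin{equation}\label{eq:small}
-\Delta v=\dv\big((A-1)\nabla v+\hat B\big)-\tfrac12A_v|\nabla v|^2-\hat B_v\cdot\nabla v+\hat f,
\end{equation}
with $\hat B=\tilde B+\Pi$ and $\hat f=\tilde f-\Gamma+2\ell^2J$. Here $A-1$ and $\hat f$ are $O(\eta)$. By the Sobolev embedding in the variable $v$, the function $\sup_{|v|\le3}\sum_{i\le2}|\partial_v^i\hat B(\cdot,v)|$ has norm at most $K\eta$ in $L^6(\mathbb B)$.

\smallskip\noindent
\emph{Step 3: fixed point.} We look for $v=s-j+Q+\psi$, with $\psi\in W_0^{1,6}(\mathbb B)$. Fix a closed ball around $0$ in this space on which $\|\psi\|_\infty\le1/100$, so that $|v|\le3$. The Laplacian is an isomorphism from $W_0^{1,6}(\mathbb B)$ onto $W^{-1,6}(\mathbb B)$, and $L^3\subset W^{-1,6}$. On our ball, the right-hand side of \eqref{eq:small} is bounded by $K\eta$ in $W^{-1,6}$, and it is $K\eta$-Lipschitz in $(\psi,s)$. The constant $K$ depends only on $\si$.

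For small $\eta$, the contraction principle thus gives a solution $\psi$ which depends continuously on $s$. We set $\hat u_s=U(\cdot,w)$. Since $U-w=O(\mu)$, inequality \eqref{eq:leaf} holds for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Proposition \ref{prop:lift} and Lemmas \ref{lem:log} and \ref{lem:gauss}, there is a tight family $(R_\ep)$ such that the conclusion of Lemma \ref{lem:local} holds for all $R\ge R_\ep$ and all admissible pairs. Let $u\in\ce$ satisfy $\cn_\ep(u)\le1$, and let $L=\max u$. We shall reach a contradiction when $L$ exceeds a deterministic function of $R_\ep$. The lower bound then follows by replacing $u$ and $\si$ with $-u$ and $-\si(-\,\cdot)$. Below, $o(1)$ refers to $L\to\infty$, and is uniform in $u$, $\ep$ and the noise.

\smallskip\noindent
\emph{Step 1: a concave profile.} Let $\vartheta=2\eta^{-2}$. Define $\phi$ on $[-1,2]$ by
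\[
\phi(-1)=0,\qquad\log\phi'(r)=b\,e^{\vartheta(2-r)},
\]
where $b>0$ is chosen so that $\phi(2)=L/2$. Then
\[
\phi''=-\vartheta\,\phi'\log\phi'.
\]
We regard $\phi$ as a function of the first coordinate of $x$. The maximum $M$ of $u-\phi$ on $\bar D$ lies in $[L/2,L]$, and it is attained at some $\bar x\in D$. Let $R=\lceil\phi'(\bar x_1)\rceil$. Since $R\ge e^b$, we have
\begin{equation}\label{eq:LR}
L\le6\max\phi'\le6R^{\exp(3\vartheta)}.
\end{equation}
In particular $R\to\infty$ as $L\to\infty$.

Choose $z\in R^{-1}\Z^d\cap[0,1]^d$ with $|z-\bar x|\le2/R$. On $B(z,\ell)$, the function $\log\phi'$ varies by at most $K\vartheta\ell\log R=o(1)$. So on this ball $\phi''=-(1+o(1))\vartheta R\log R$, and $\ell(\phi'(z_1)-R)=o(1)$. As $\vartheta\ell^2R\log R=2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\phi(z+\ell y)=\phi(z)+R\ell y_1-y_1^2+o(1),\qquad y\in\mathbb B .
\end{equation}

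\smallskip\noindent
\emph{Step 2: sliding.} Let $s_0=M+\phi(z)$, and let $j$ be an integer nearest to $s_0$. By \eqref{eq:LR}, the pair $(z,j)$ is admissible and $R\ge R_\ep$ when $L$ is large. For $|s-s_0|\le1/10$, \eqref{eq:leaf} and \eqref{eq:taylor} give
\[
\big|\hat u_s-(M+\phi)-(s-s_0)-|y|^2/d\big|\le1/25\qquad\text{on }\bar B(z,\ell).
\]
Let $D'=D\cap B(z,\ell)$. Recall that $u\le M+\phi$, with equality at $\bar x$, where $y=o(1)$. We deduce three facts.
\begin{itemize}
\item For $s=s_0+1/10$, we have $\hat u_s>u$ on the closure of $D'$.
\item For $s=s_0-1/10$, we have $\hat u_s(\bar x)<u(\bar x)$.
\item For all $s$ in between, $\hat u_s>u$ on $\partial D'$. Indeed, on $\partial B(z,\ell)$ we have $|y|^2/d\ge1/3$, and on $\partial D$ we have $\hat u_s\ge M-1>0=u$.
\end{itemize}
For some $s$, the function $\hat u_s-u$ is therefore nonnegative on $D'$ and vanishes at an interior point. But $\cn_\ep(\hat u_s)-\cn_\ep(u)\ge1$, and the nonlinearity in $\cn_\ep$ is continuous. Hence $-\Delta(\hat u_s-u)\ge1/2$ near that point. This contradicts the mean value inequality.
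\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By tightness and Fatou's lemma, $\liminf_nL_{2^{-n}}<\infty$ almost surely. So (B) holds almost surely. The statement now follows from Theorem \ref{thm:exist} and Propositions \ref{prop:extreme}, \ref{prop:char} and \ref{prop:lift}.
\end{proof}

\subsection{The number of solutions}
The definitions of $\cs=\cs(\xi)$ and of degeneracy make sense for every $\xi\in H^{-2}(\T)$. If $h\in H_m$, its mollifications converge to $h$ uniformly. Hence
\begin{equation}\label{eq:shift}
\cs(\xi+h)=\cs^h(\xi),\qquad\text{with the same degenerate elements}.
\end{equation}
The events considered below are generated by projections of Borel subsets of $H^{-2}(\T)\times C(\bar D)^{\mathbb N}$. Such projections are analytic sets, so the events are $P$-measurable.

\begin{lemma}\label{lem:null}
Let $\mathcal B\subset H^{-2}(\T)$ be measurable. Suppose that for almost every $\xi$ there is $m$ such that $\{h\in H_m:\xi+h\in\mathcal B\}$ is Lebesgue null in a neighborhood of $0$. Then $P(\mathcal B)=0$.
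\end{lemma}

\begin{proof}
We may replace $\mathcal B$ by a Borel subset of the same probability. The projection of $\xi$ on $H_m$ has a density and is independent of the rest of $\xi$. We apply Fubini's theorem and the Lebesgue density theorem. They show that, for almost every $\xi\in\mathcal B$ and every $m$, the origin is a density point of $\{h\in H_m:\xi+h\in\mathcal B\}$. This contradicts the hypothesis unless $P(\mathcal B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
\emph{Step 1: hypothesis} (Z). Let $a$ be one of the countably many zeros of $\si$. Then
\[
\cn_\ep'(a)=-\Delta-\si'(a)\xi_\ep+C_1^\ep\si'(a)^2+C_2^\ep\si'(a)^4 .
\]
If $\si'(a)=0$, this is $-\Delta$, and \eqref{eq:deg} is impossible. Otherwise fix $\xi$, and suppose that (Z) fails at $a$ for the noise $\xi+s$, where $s\in\R$. Then there are $\psi_n^s\to\psi^s\ne0$ such that
\[
\cn_{2^{-n}}'(a)\psi_n^s\to s\,\si'(a)\psi^s\quad\text{uniformly}.
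\]
The operators are symmetric on $\ce$. The limits $\psi^s$ for distinct $s$ are therefore orthogonal in $L^2(D)$, and only countably many $s$ can occur. By Lemma \ref{lem:null} with $m=0$, (Z) holds almost surely.

\smallskip\noindent
\emph{Step 2: finiteness.} Let $\mathcal B$ be the set of $\xi$ for which $\cs(\xi)$ has a degenerate element. Proposition \ref{prop:sard}, \eqref{eq:shift} and Lemma \ref{lem:null} give $P(\mathcal B)=0$. By Theorem \ref{thm:diff}, $\cs$ is almost surely finite.

\smallskip\noindent
\emph{Step 3: convergence.} It is enough to consider a sequence $\ep_n\le2^{-n}$, along which $\bX_{\ep_n}\to\bX$ almost surely. Fix $L$, and work on the event that every element of $\cs$ has norm less than $L$. Take $q$ large, depending on $L$ and on the noise.

By Lemma \ref{lem:deg}, $D\cf$ is invertible at each of the finitely many zeros of $\cf$. For large $n$, the map $\cf_n$ thus has exactly one zero in a fixed small ball around each of them. These zeros converge, and $D\cf_n$ is invertible at them. By Lemmas \ref{lem:reg} and \ref{lem:fred}, for large $n$ they account for all the elements of $\cs_{\ep_n}$ of norm at most $L$. By Theorem \ref{thm:bound}, there are no other elements, except on an event of probability at most $\sup_\ep P(L_\ep>L)$. Letting $n\to\infty$ and then $L\to\infty$ proves both convergence statements.

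\smallskip\noindent
\emph{Step 4: parity.} By Step 3 and \eqref{eq:lin}, with probability tending to one, $\cn_\ep'(u)$ is injective on $\ce$ for every $u\in\cs_\ep$. The set $\cs_\ep$ is the set of fixed points of the map
\[
u\longmapsto(-\Delta)^{-1}\big(\si(u)\xi_\ep-C_1^\ep\tau(u)-C_2^\ep(\tau\tau')(u)\big)
\]
on $C(\bar D)$, with Dirichlet conditions. This map is compact and has bounded range, so its Leray--Schauder index on a large ball is $1$. On the event above, each fixed point has index $\pm1$, and $\#\cs_\ep$ is odd. Since $P(\#\cs_\ep=\#\cs)\to1$, the number $\#\cs$ is almost surely odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Let $\ep_n=2^{-n}$ and fix a $k$-dimensional space $V\subset C_c^\infty(D)$. As $\si(0)=0$, the zero function is a solution, with approximating sequence $u_n=0$. By \eqref{eq:lin}, there is an almost surely finite $M$ such that, for all $n$ and all $\phi\in V$,
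\[
\jb{\cn_{\ep_n}'(0)J_n\phi,J_n\phi}=\jb{\cl_n\phi,\phi}\le M\|J_n\phi\|_{L^2}^2 .
\]
Choose $s\in\R$ such that $P(M<s\si'(0))>0$. Replacing $\xi$ by $\xi+s$ subtracts $s\si'(0)$ from $\cn_{\ep_n}'(0)$, and the laws of $\xi$ and $\xi+s$ are equivalent. So there is an event of positive probability on which every $\cn_{\ep_n}'(0)$ is negative definite on some $k$-dimensional subspace of $H_0^1(D)$.

Now $\cn_{\ep_n}$ is the derivative of an even $C^1$ functional on $H_0^1(D)$ which vanishes at $0$. Since the nonlinearity is bounded, this functional is bounded below and satisfies the Palais--Smale condition. On our event it is negative on a small sphere of a $k$-dimensional subspace. Under these conditions, Clark's theorem \cite{Cl} provides at least $k$ pairs of nonzero critical points. Thus $\#\cs_{\ep_n}\ge2k+1$ for all $n$ on this event. By part (2), $P(\#\cs\ge2k+1)>0$.
\end{proof}

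\subsection{Absolute continuity of the laws}
We treat all the solutions at once, so that no regularity of the selection is needed.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $\Lambda\subset\{\si\ne0\}^k$ be a Borel set of Lebesgue measure zero, and let
\[
\mathcal B=\big\{\xi:\ (u(x_1),\dots,u(x_k))\in\Lambda\text{ for some }u\in\cs(\xi)\big\}.
\]
It suffices to prove that $P(\mathcal B)=0$. By countable additivity, we may assume that $\Lambda$ lies in a compact subset of $\{\si\ne0\}^k$.

By part (2), Theorem \ref{thm:diff} applies for almost every $\xi$. Consider the finitely many maps $h\mapsto(u^i(h)(x_j))_{j\le k}$. If the value of such a map at $0$ is outside $\{\si\ne0\}^k$, then the map avoids $\Lambda$ for small $h$. Otherwise, for large $m$, its restriction to $H_m$ is a submersion near $0$, and the preimage of $\Lambda$ is Lebesgue null near $0$. By \eqref{eq:shift}, the set $\mathcal B$ satisfies the hypothesis of Lemma \ref{lem:null}. Hence $P(\mathcal B)=0$.
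\end{proof}

\end{document}
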